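# Triangular reductions of the 2D Toda hierarchy are integrable on every symplectic leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever and Ilyina gave two Hamiltonian descriptions of the triangular reductions of the 2D Toda hierarchy, for operators in general position whose order and period are coprime. We remove both restrictions. For every order and period, and every quadratic bracket of the associated Poisson pencil, the system is algebraically integrable on every symplectic leaf. We give an explicit complete set of integrals on each leaf and prove that all their level sets are Lagrangian. In the coprime case we also treat the linear bracket, classify the leaves, and determine exactly which spectral curves occur on each. For one bracket we retain the nonvanishing condition of Krichever and Ilyina, and we show that it is needed there.

## 1. Introduction

### Setting

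Fix $n\ge2$ and $k\ge1$, and put $N=k+1$, $d=\gcd(n,N)$. Let $(S\psi)_i=\psi_{i-1}$. Let $\mathcal M\cong\mathbb C^{nk}$ be the space of operators
$$L=S^N+\sum_{j=1}^k a^{(j)}S^j,\qquad a^{(j)}_{i+n}=a^{(j)}_i .$$

The torus $G$ of nonvanishing $d$-periodic sequences modulo constants acts on $\mathcal M$ by conjugation. An operator is stable if the graph on $\mathbb Z/d$ with an arrow $i-j\to i$ for each $a_i^{(j)}\neq0$ is strongly connected. The action on stable operators is free. The quotient $\mathcal P$ is smooth, of dimension $2g+k$, where
$$2g=(n-1)k-d+1 .$$
If $d=1$, then $\mathcal P=\mathcal M$. Let $\mathcal P^\circ\subset\mathcal P$ be the open set $\prod_i a_i^{(1)}\ne0$. This condition is assumed throughout [KI].

Let $\mathcal D$ be the algebra of $n$-periodic difference operators, and let $w=S^n$. The space $W$ of finitely supported sequences, with standard basis $\varepsilon_i$, is free of rank $n$ over $\mathbb C[w^{\pm1}]$. This identifies $\mathcal D$ with $\mathrm{Mat}_n(\mathbb C[w^{\pm1}])$. The spectral polynomial of $L$ is
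$$\chi(L)=R(w,E)=\det(E-L).$$

Put $w=\zeta^n$. In the basis $\zeta^{-i}\varepsilon_i$ we have $S=\zeta C$, where $C$ is the cyclic permutation matrix. Giving $w,E$ the weights $n,N$, we obtain
$$R(0,E)=E^n,\qquad R=(E^{n/d}-w^{N/d})^d+\text{terms of lower weight}.\tag{1}$$
The coefficient of $wE^0$ is $-\prod_i a_i^{(1)}$. So $R$ is irreducible on $\mathcal P^\circ$, by Eisenstein's criterion.

Let $\mathcal B$ be the affine space of polynomials satisfying (1). For $\lambda\in\mathbb C$ write
$$R=\sum_{j=0}^n R_j(w)(E-\lambda)^j,\qquad R_j=\sum_i r^\lambda_{ij}w^i .$$
Coordinates on $\mathcal B$ are the $r_{ij}^\lambda$ with $0\le j<n$ and $1\le i\le\nu_j$, where
$$\nu_j=\lceil N(n-j)/n\rceil-1,\qquad \nu_0=k,\qquad \sum_{j=1}^{n-1}\nu_j=g .$$

Let $f=(f_1\mid f_2\mid\dots\mid f_n)$ be the invariant factors of $L-\lambda$ over $\mathbb C[w^{\pm1}]$, taken to be monic polynomials with $f_i(0)\ne0$. They encode the Jordan form of the monodromy of $L\psi=\lambda\psi$. Let $\mathcal P_f$ be a level set of $f$ in $\mathcal P$ if $\lambda\ne0$, and in $\mathcal P^\circ$ if $\lambda=0$. Put
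$$\Delta_j=f_1\cdots f_{n-j},\qquad \delta_j=\deg\Delta_j,\qquad m=\sum_{j=1}^{n-1}(\nu_j-\delta_j),$$
$$\mathcal B_f=\{R\in\mathcal B:\ \Delta_j\mid R_j\ \text{ for }0\le j<n\}.$$
By (1),
$$\delta_0=N\ \text{ and }\ \Delta_0(0)=(-1)^d\lambda^n\quad(\lambda\ne0),\qquad\qquad \delta_0=k\quad(\lambda=0).\tag{2}$$

### Main result

The variety $\mathcal P$ carries a Poisson pencil $\{\,,\}_\lambda=\{\,,\}_0-\lambda\{\,,\}_\infty$, recalled in §2. The coefficients of $R$ commute for all its brackets.

**Theorem.** Let $n\ge2$, $k\ge1$ and $\lambda\in\mathbb C$ be arbitrary.

**(a)** Every nonempty $\mathcal P_f$ is smooth of dimension $2m$. The connected components of these sets are the symplectic leaves of $\{\,,\}_\lambda$ on $\mathcal P$ (on $\mathcal P^\circ$ if $\lambda=0$).

**(b)** On every leaf $\Sigma\subset\mathcal P_f$, the $m$ functions
$$r^\lambda_{ij},\qquad 1\le j\le n-1,\quad \delta_j<i\le\nu_j,\tag{3}$$
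form a Liouville integrable system. They are coordinates on $\mathcal B_f\cong\mathbb C^m$. The map $\chi:\Sigma\to\mathcal B_f$ is flat, and every nonempty fibre is Lagrangian. This includes fibres over singular, reducible and non-reduced curves.

**(c)** Let $m>0$. For general $R\in\mathcal B_f$, the curve $R=0$ is irreducible and its smooth projective model $\Gamma$ has genus $m$. Each connected component of the fibre in $\Sigma$ over $R$ is isomorphic to a Zariski open subset of $\operatorname{Jac}\Gamma$, and the flows are linear there.

**(d)** Let $d=1$. For every chain $f$ satisfying (2), the set $\mathcal P_f$ is a single leaf, and $\chi(\mathcal P_f)=\mathcal B_f$.

**(e)** Let $d=1$. Every leaf of $\{\,,\}_\infty$ is isomorphic to $\mathbb C^{2g}$. On each leaf, $\chi$ is a flat surjection onto an affine space $\mathbb C^g$ with Lagrangian fibres, and (c) holds with $m=g$.

Here "Lagrangian" means of pure dimension $\frac12\dim\Sigma$ and isotropic on the smooth locus of the reduced variety.

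For example, suppose $\lambda\neq0$ and the monodromy has one eigenvalue, with Jordan blocks of sizes $\mu_1\ge\mu_2\ge\cdots$. Then $m=g-\sum_i(i-1)\mu_i$. Scalar monodromy, which corresponds to closed polygons in $\mathbb P^k$, gives $2m=k(n-k-2)-d+1$.

### Previous results and what is new

For $d=1$, Krichever and Ilyina [KI, §3] constructed two symplectic forms $\omega^{(0)},\omega^{(1)}$, Darboux coordinates in general position, and Hamiltonians for the Toda flows. Propositions 1 and 7 below recover their Hamiltonian theorem as the cases $\lambda=\infty$ and $\lambda=0$. Also for $d=1$, Krichever [K] identified open subsets of $\mathcal M$ and of the scalar-monodromy locus with open subsets of families of Jacobians.

The pencil is essentially the lattice $W_N$ pencil of Marí Beffa and Wang [MW]. Calini and Marí Beffa [CM] proved compatibility and related the leaves to the conjugacy class of the monodromy. Izosimov and Marí Beffa [IM] gave the description by scalar operators. Marí Beffa [MB] constructed a hierarchy of Hamiltonians in involution for both brackets.

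There are related results on other phase spaces. Shapiro [Sh] classified the leaves of the rational bracket on matrix polynomials by Smith forms. Sklyanin and multiplicative Hitchin systems are studied in [HM, EP]. Lee and Lee [LL] treat integrability on non-generic leaves of meromorphic Hitchin systems. Nonemptiness questions like the one in (d) belong to the irregular Deligne–Simpson problem [KLMNS, KW].

I claim no novelty for the pencil, for involutivity, for the principle that the monodromy labels the leaves, or for nonemptiness alone. To my knowledge, the following are new:

- complete and algebraic integrability on all leaves, with no coprimality assumption and with the explicit integrals (3);
- flatness and the Lagrangian property of all fibres;
- connectedness of the sets $\mathcal P_f$ and the exact image of $\chi$ on each leaf, when $d=1$.

The main step is Proposition 4. I make no claim about the leaves of $\{\,,\}_\infty$ when $d>1$.

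## 2. The pencil and the Toda flows

Subscripts such as $X_{\ge0}$ and $\mathcal D_{[1,k]}$ refer to the degree in $S$. Let $\mathcal D^+=\mathrm{Mat}_n(\mathbb C((w)))$ and $\mathcal D^-=\mathrm{Mat}_n(\mathbb C((w^{-1})))$. Put $\operatorname{Tr}X=\sum_{i=1}^nX_0(i)$. This is the constant term in $w$ of the matrix trace $\operatorname{tr}X$.

The tangent space of $\mathcal M$ is $\mathcal T=\mathcal D_{[1,k]}$. The vectors tangent to the $G$-orbit are the $[h,L]$ with $h$ a $d$-periodic sequence.

Call $X\in\mathcal D$ or $\mathcal D^\pm$ *admissible* if $[L,X]_0=0$. Then $v\mapsto\operatorname{Tr}(Xv)$ is a covector on $\mathcal P$. Every covector arises this way. Indeed, if $X$ annihilates the orbit directions, then $[L,X]_0$ is orthogonal to the $d$-periodic sequences. It therefore has the form $[S^N,xS^{-N}]$, and can be removed by changing $X_{-N}$.

Write $P=L-\lambda$ and define
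$$\Pi_\lambda X=(PX)_{\ge0}P-P(XP)_{\ge0}=P(XP)_{<0}-(PX)_{<0}P .\tag{4}$$
This lies in $\mathcal D_{[0,k]}$ and has degree-zero part $-\lambda[L,X]_0$. So it lies in $\mathcal T$ for admissible $X$. Only the degrees $-N,\dots,-1$ of $X$ matter.

If an admissible $X$ represents the zero covector, its part in these degrees is $hS^{-N}$ with $h$ $d$-periodic, and $\Pi_\lambda X=[h,L]$. Thus
$$\{H,H'\}_\lambda=\operatorname{Tr}(X_H\,\Pi_\lambda X_{H'})$$
is well defined on $\mathcal P$, where $X_H$ is an admissible representative of $dH$. Expanding (4) gives
$$\Pi_\lambda=\Pi_0-\lambda\Pi_\infty,\qquad \Pi_\infty X=[L,X_{<0}]_{\ge0}.$$

For the Jacobi identity we use the following fact [IM, §2]. With $r(X)=\frac12(X_{>0}-X_{<0})$, the map $X\mapsto r(PX)P-P\,r(XP)$ is a Poisson structure on $\mathcal D_{[0,N]}$, invariant under conjugation by periodic sequences.

For admissible $X$ this map equals $\Pi_\lambda X-\frac12[(PX)_0,P]$, and the last term pairs to zero with admissible operators. A function on $\mathcal P$ extends locally from $\mathcal M-\lambda$ to a conjugation-invariant function on $\mathcal D_{[0,N]}$: conjugate the top coefficient to a $d$-periodic one, then use only the coefficients of degrees $1,\dots,k$. Brackets of invariant functions are invariant and restrict to $\{\,,\}_\lambda$. Hence all $\{\,,\}_\lambda$ are Poisson, and so is $\{\,,\}_\infty$.

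We normalize the symplectic form on a leaf by $\omega_\lambda(\Pi_\lambda X,v)=\operatorname{Tr}(Xv)$.

If $[X,L]=0$, then
$$\Pi_\lambda X=[(PX)_{\ge0},L],\qquad \Pi_\infty X=[X_{\ge0},L].\tag{5}$$
The functions $\frac1j\operatorname{Tr}(w^{-i}L^j)$, $j\geq1$, generate the same algebra as the coefficients of $R$. Their differentials are represented by $w^{-i}L^{j-1}$. By (5) their flows preserve $R$, so the coefficients of $R$ commute.

The Toda flows $t_s^+$ are defined on $\mathcal P^\circ$ for every $d$:
$$\partial_{t_s^+}L=[(L^{-s})_{<0},L],\qquad L^{-1}\in\mathcal D^+ .$$
Put $I_0=\log\prod_i a_i^{(1)}$, and $I_s=-\frac1s\operatorname{Tr}L^{-s}$ for $s\ge1$. Then $L^{-s-1}$ represents $dI_s$.

For $d=1$, [KI, Lemma 2.1] gives
$$L=\Phi\,E(S^{-1})\,\Phi^{-1},\qquad E(z)=z^{-N}\Big(1+\sum_{s\ge1}e_sz^s\Big),\qquad \Phi\in1+\mathcal D^-_{<0},$$
with coefficients polynomial in $L$. The recursion proving this does not use $a_i^{(1)}\neq0$. With $K=\Phi S\Phi^{-1}$, the remaining Toda flows are $\partial_{t_s^-}L=[(K^s)_{\ge0},L]$. For $v\in\mathcal T$,
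$$v=[Y_v,L]+\sum_s de_s(v)K^{N-s},\qquad Y_v=d\Phi(v)\Phi^{-1}\in\mathcal D^-_{<0}.\tag{6}$$
Since $\operatorname{Tr}K^j=0$ for $j\ne0$, the operator $K^{s-N}$ represents $n\,de_s$.

**Proposition 1.** The Toda flows are Hamiltonian for every bracket of the pencil, with the following Hamiltonians.

- For $t_s^+$ and any $d$: $-I_s$ if $\lambda=0$, $-I_{s-1}$ if $\lambda=\infty$, and $\sum_{j=0}^{s-1}\lambda^{j-s}I_j$ otherwise.
- For $t_s^-$ and $d=1$: $ne_{N+s}$ if $\lambda=\infty$, and otherwise $n$ times the coefficient of $z^s$ in $\log\big(z^N(E(z)-\lambda)\big)$.

*Proof.* Apply (5). In the first case the operator $PX$ (or $X$, for $\lambda=\infty$) is $-L^{-s}$ plus a constant. In the second case it is $K^s$, by (6). ∎

## 3. The leaves

Let $\lambda\in\mathbb C$, let $L$ represent a point of $\mathcal P_f$, and put $J=\mathcal DP+P\mathcal D$.

**Lemma 2.** The vectors $\Pi_\lambda X$ with $X$ admissible form the space $\mathcal T\cap J$. Its codimension in $\mathcal T$ is $k+2\sum_{j\ge1}\delta_j$.

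*Proof.* One inclusion is clear from (4). Let $\epsilon\in\{0,1\}$ be the lowest degree of $P$. Both extreme coefficients of $P$ are invertible, so division gives
$$\mathcal D=\mathcal D_{[\epsilon,k]}+\mathcal DP=\mathcal D_{\ge0}+P\mathcal D .$$

Let $v=AP-PB\in\mathcal D_{[\epsilon,k]}$. In $\mathcal D^-$ the operator $vP^{-1}$ has negative degree. Hence $\operatorname{Tr}(A-B)=\operatorname{Tr}(vP^{-1})=0$. Replacing $(A,B)$ by $(A+PU,B+UP)$, we may assume $A\in\mathcal D_{\ge0}$. Then $PB=AP-v$ forces $B\in\mathcal D_{\ge0}$.

If $v\in\mathcal T$, we can also arrange $A_0=B_0$. For $\lambda\ne0$ this follows from $v_0=-\lambda(A_0-B_0)$. For $\lambda=0$, a replacement with $U$ of degree $-1$ changes $A_0-B_0$ by an arbitrary sequence of sum zero.

Now take $X=P^{-1}A\in\mathcal D^-$. Then $PX=A$ and $XP=B+P^{-1}v$, where $P^{-1}v$ has negative degree. So $X$ is admissible and $\Pi_\lambda X=v$.

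The Smith normal form gives
$$\dim\mathcal D/J=\sum_{i,j}\min(\deg f_i,\deg f_j)=\delta_0+2\sum_{j\ge1}\delta_j .$$
This is also the codimension of $J\cap\mathcal D_{[\epsilon,k]}$ in $\mathcal D_{[\epsilon,k]}$, which settles the case $\lambda=0$.

Let $\lambda\ne0$. We showed that the degree-zero parts of elements of $J\cap\mathcal D_{[0,k]}$ have sum zero. By (4) they include $[L,X]_0$ for all $X\in\mathcal D$. These fill the zero-sum hyperplane, because only constant sequences commute with a stable $L$. Passing to $\mathcal T$ therefore lowers the codimension by one, and $\delta_0-1=k$. ∎

**Proof of (a).** By Lemma 2, the bracket has rank $2m$ along $\mathcal P_f$.

A Hamiltonian flow lifts to an equation $\dot P=AP-PB$. It multiplies $P$ on both sides by invertible matrices holomorphic in $w\in\mathbb C^*$, so it preserves $f$. Thus $\mathcal P_f$ is a union of leaves.

The degree $\delta_0$ is fixed by (2). So $\mathcal P_f$ is defined by requiring, for each root $w_0$ of $f_n$, that $P\bmod(w-w_0)^{N+1}$ lie in a given orbit under left and right multiplication by invertible matrices. Hence $\mathcal P_f$ is locally closed, and its Zariski tangent vectors lie in $J+(w-w_0)^{N+1}\mathcal D$ for each $w_0$. Since $f_n$ annihilates $\mathcal D/J$, they lie in $J$.

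The tangent spaces of $\mathcal P_f$ therefore have dimension at most $2m$. It follows that $\mathcal P_f$ is smooth and that its leaves are open in it. ∎

**Lemma 3.** We have $\chi(\mathcal P_f)\subset\mathcal B_f$. If $\mathcal P_f\neq\emptyset$, or if $d=1$ and (2) holds, then $\mathcal B_f$ is an affine space of dimension $m$ with coordinates (3).

*Proof.* Up to sign, $R_j$ is a sum of minors of $P$ of size $n-j$. So it is divisible by $\Delta_j$.

For $1\le j<n$, the divisibilities among the $f_i$ give
$$\delta_j\le(n-j)\delta_0/n\le N(n-j)/n .$$
Equality throughout would force $d>1$, $\lambda\ne0$ and $f_1=\dots=f_n$. Comparing extreme degrees would then give $P=f_1(w)$, which contradicts stability. Hence $\delta_j\le\nu_j$.

The monomials $w,\dots,w^{\delta_j}$ form a basis of $\mathbb C[w]/(\Delta_j)$. So the condition $\Delta_j\mid R_j$ expresses $r^\lambda_{1j},\dots,r^\lambda_{\delta_j,j}$ as affine functions of the other coefficients of $R_j$. Finally, by (2), the condition $\Delta_0\mid R_0$ has exactly one solution $R_0$. ∎

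## 4. All fibres are Lagrangian

**Proposition 4.** Let $Z$ be an irreducible subvariety of a leaf $\Sigma\subset\mathcal P_f$ on which $R$ is constant. Then $\omega_\lambda$ vanishes on the smooth locus of $Z$.

The idea of triangularizing over a function field comes from Ginzburg's proof that the global nilpotent cone is Lagrangian [G]. The additional difficulty here lies at the zeros of $\det P$, where $P$ may have any Smith form.

*Proof.* **Step 1: set-up.** Lift a dense open part of $Z$ to $\mathcal M$. Let $\mathbb F$ be an algebraic closure of $\mathbb C(Z)$, and regard $L$ as an operator over $\mathbb F$. Two rational vector fields on $Z$ give derivations $\partial_1,\partial_2$ of $\mathbb F$. Put $v_a=\partial_aL$.

Since $Z\subset\Sigma$, there is an admissible difference operator $X$ over $\mathbb F$ with $v_2=\Pi_\lambda X$. We must show that $\operatorname{Tr}(Xv_1)=0$.

Let $\Xi$ be the smooth projective complex curve whose function field is the splitting field of $R(\zeta^n,E)$ over $\mathbb C(\zeta)$. Extend $\partial_a$ to $\mathbb K=\mathbb F(\Xi)$ so that it kills $\mathbb C(\Xi)$. It preserves every local ring of $\Xi_{\mathbb F}$, since these are localizations of rings $\mathbb F\otimes\mathbb C[\Xi']$ with $\Xi'\subset\Xi$ affine.

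Write operators as matrices on $V=\mathbb K^n$, with $S=\zeta C$. For a basis $\beta$ of $V$, let
$$\nabla_a^\beta=\partial_a-(\partial_a\beta)\beta^{-1}$$
be differentiation of coordinates in that basis.

Choose a Jordan basis $\gamma$ for $P$, and write $\nabla_a=\nabla_a^\gamma=\partial_a-Y_a$. The Jordan matrix has entries in $\mathbb C(\Xi)$. So $\nabla_a$ commutes with $P$, that is,
$$v_a=[Y_a,P].$$

The basis $\gamma$ defines a $P$-invariant complete flag. Let $\mathfrak b$ and $\mathfrak n$ be the algebras of triangular and strictly triangular endomorphisms for this flag. Call a basis *adapted* if it defines the same flag. For adapted $\beta$ we have $\nabla_a^\beta-\nabla_a\in\mathfrak b$.

**Step 2: a local claim.** Let $p$ be a point of $\Xi_{\mathbb F}$, with local ring $\mathcal O$ and maximal ideal $\mathfrak m$. Suppose $v_2=AP-PB$ with $A,B\in\mathrm{Mat}_n(\mathcal O)$, and put $\tau=\operatorname{tr}Y_1(A-B)$. We claim:

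1. if $\zeta(p)\ne0,\infty$, then $\tau\in\mathcal O$;
2. if $\zeta(p)\in\{0,\infty\}$ and $A\equiv B\pmod{\mathfrak m}$, then $\tau\in\mathfrak m$.

Put $\Lambda=\mathcal O^n$ and $D=\partial_2-A$. The hypothesis says $DP=P(\partial_2-B)$. So $D$ preserves both $\Lambda$ and $P\Lambda$. The endomorphism $\Theta=\nabla_2-D=A-Y_2$ satisfies $P^{-1}\Theta P=B-Y_2$. Hence
$$A-B=\Theta-P^{-1}\Theta P .$$

Every $\mathcal O$-lattice $\Lambda'$ has an adapted basis $\beta'$. If $D$ preserves $\Lambda'$, then
$$\Theta=(\nabla_2-\nabla_2^{\beta'})+(\nabla_2^{\beta'}-D)\in\mathfrak b+\operatorname{End}\Lambda' .$$
Since $\operatorname{tr}(\mathfrak n\mathfrak b)=0$, we get
$$\operatorname{tr}(U\Theta)\in\mathcal O\quad\text{whenever } U\in\mathfrak n\cap\operatorname{End}\Lambda'\text{ and } D\Lambda'\subset\Lambda'.\tag{7}$$

Let $\beta$ be an adapted basis of $\Lambda$. Then $Y_1=Y'+(\nabla_1^\beta-\nabla_1)$, where $Y'=(\partial_1\beta)\beta^{-1}\in\operatorname{End}\Lambda$. Since $\nabla_1$ commutes with $P$,
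$$\tau=\operatorname{tr}Y'(A-B)+\operatorname{tr}(U\Theta),\qquad U=\nabla_1^\beta-P\nabla_1^\beta P^{-1}=\nabla_1^\beta-\nabla_1^{P\beta}.$$
The first summand lies in $\mathcal O$, and in $\mathfrak m$ under the hypothesis of claim 2.

Let $P_\beta$ be the matrix of $P$ in the basis $\beta$. It is triangular, and $\partial_1$ kills its diagonal. The matrix of $U$ is $(\partial_1P_\beta)P_\beta^{-1}$, so $U\in\mathfrak n$. There are three cases.

*Case A: $\zeta(p)\ne0,\infty$ and $\det P(p)\ne0$.* Here $U\in\operatorname{End}\Lambda$, and (7) applies.

In the other two cases $p$ is defined over $\mathbb C$, because $\zeta$ and $\det P$ lie in $\mathbb C(\Xi)$. Choose a uniformizer $t\in\mathbb C(\Xi)$, so that $\partial_at=0$.

*Case B: $\zeta(p)\ne0,\infty$ and $\det P(p)=0$.* Put
$$\Lambda_j=P\Lambda+t^j\Lambda .$$
Then $\Lambda_0=\Lambda$, and $\Lambda_r=P\Lambda$ for some $r$. The operator $D$ preserves every $\Lambda_j$, and $t\Lambda_j\subset\Lambda_{j+1}\subset\Lambda_j$.

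For $0\le j<r$, choose a basis of $\Lambda_j/t\Lambda_j$ that is adapted to the induced flag and contains a basis of the subspace $\Lambda_{j+1}/t\Lambda_j$. Lift it to an adapted basis $\beta_j$ of $\Lambda_j$. Multiplying some of its vectors by $t$ gives a basis of $\Lambda_{j+1}$. So $\nabla_1^{\beta_j}$ preserves both $\Lambda_j$ and $\Lambda_{j+1}$.

Rescale the vectors of $\beta_j$ by units, so that the triangular transition matrix from $\gamma$ has powers of $t$ on its diagonal. Then $\nabla_1^{\beta_j}-\nabla_1\in\mathfrak n$. The same holds for the basis $\beta_r=P\beta_0$ of $\Lambda_r$. Taking $\beta=\beta_0$, we have
$$U=\sum_{j=1}^r\big(\nabla_1^{\beta_{j-1}}-\nabla_1^{\beta_j}\big).$$
The $j$-th term lies in $\mathfrak n\cap\operatorname{End}\Lambda_j$. Applying (7) to each term proves claim 1.

*Case C: $\zeta(p)\in\{0,\infty\}$.* Here $P$ is a power of $\zeta$ times a matrix $P'\in GL_n(\mathcal O)$. The value $P'(p)$ is $-\lambda$, $a^{(1)}C$ or $C^N$. The second occurs only for $\lambda=0$, where $Z\subset\mathcal P^\circ$. In each case the $n$-th power of $P'(p)$ is a nonzero scalar, so $P'(p)$ is diagonalizable.

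We can therefore choose the adapted basis $\beta$ to reduce modulo $t$ to a basis of eigenvectors. The off-diagonal entries of $P'_\beta$ then lie in $t\mathcal O$, and $\partial_1$ kills its diagonal. So $t^{-1}U\in\mathfrak n\cap\operatorname{End}\Lambda$. Now (7) proves claim 2.

**Step 3: the residue theorem.** Put
$$(A^+,B^+)=\big((PX)_{\ge0},(XP)_{\ge0}\big),\qquad (A^-,B^-)=\big(-(PX)_{<0},-(XP)_{<0}\big).$$
By (4), $v_2=A^\pm P-PB^\pm$. The corresponding functions $\tau^\pm$ satisfy
$$\tau^+-\tau^-=\operatorname{tr}Y_1[P,X]=\operatorname{tr}(Xv_1).$$

The matrices $A^+,B^+$ are polynomial in $\zeta$ and agree at $\zeta=0$, by admissibility. By Step 2, $\tau^+d\zeta/\zeta$ is regular over $\zeta=0$.

The matrices $A^-,B^-$ are polynomial in $\zeta^{-1}$ and vanish at $\zeta=\infty$. By Step 2, $\tau^-d\zeta/\zeta$ is regular away from $\zeta=0$. So its residues over $\zeta=0$ sum to zero. Therefore
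$$\deg(\zeta)\cdot\operatorname{Tr}(Xv_1)=\sum_{\zeta(p)=0}\operatorname{res}_p(\tau^+-\tau^-)\frac{d\zeta}{\zeta}=0. \qquad ∎$$

**Proof of (b).** By (a) and Lemma 3, $\chi:\Sigma\to\mathcal B_f$ is a morphism of smooth irreducible varieties of dimensions $2m$ and $m$. So every component of a fibre has dimension at least $m$. By Proposition 4 it is isotropic, and hence Lagrangian.

A morphism of smooth varieties whose nonempty fibres all have the expected dimension is flat. In particular $\chi$ is dominant. So the commuting functions (3) are independent on $\Sigma$. ∎

## 5. Jacobians

Suppose $R=\chi(L)$ is irreducible, with smooth projective model $\Gamma$. The commutant of $L$ in $\mathrm{Mat}_n(\mathbb C(w))$ is the field $\mathbb C(w)[L]=\mathbb C(\Gamma)$. Let $\mathcal Z,\mathcal Z_+,\mathcal Z_-$ be its intersections with $\mathcal D,\mathcal D_{\ge0},\mathcal D_{\le0}$.

The rings $\mathcal Z_+$ and $\mathcal Z_-$ are finite over $\mathbb C[w]$ and $\mathbb C[w^{-1}]$ respectively, and both localize to $\mathcal Z$. Their spectra glue to an integral projective curve $\Gamma_L$ with normalization $\Gamma$. We have
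$$H^1(\Gamma_L,\mathcal O)=\mathcal Z/(\mathcal Z_++\mathcal Z_-).$$

**Lemma 5.** For any bracket of the pencil, the rank at $L$ of $\chi$ restricted to the leaf through $L$ equals the arithmetic genus $p_a(\Gamma_L)$.

*Proof.* For $u\in\mathcal Z$, the vector $[u_{\ge0},L]=-[u_{<0},L]$ lies in $\mathcal T$. It vanishes if $u\in\mathcal Z_+$, and is tangent to the $G$-orbit if $u\in\mathcal Z_-$. Conversely, if it equals $[h,L]$, then
$$u=(u_{\ge0}-h)+(u_{<0}+h)\in\mathcal Z_++\mathcal Z_- .$$
So these vectors form a copy of $H^1(\Gamma_L,\mathcal O)$ in $T_L\mathcal P$.

By (5), the Hamiltonian vectors of the spectral invariants span the image of $P\,\mathbb C[w^{\pm1},L]$, or of $\mathbb C[w^{\pm1},L]$ if $\lambda=\infty$. Either space contains $q(w)\mathcal Z$ for some polynomial $q$ with $q(0)\ne0$. Since $w^{-1}$ is a polynomial in $w$ modulo $q$, we have $\mathcal Z=q\mathcal Z+\mathcal Z_+$. Thus the Hamiltonian vectors span all of $H^1(\Gamma_L,\mathcal O)$. On a symplectic leaf, the dimension of their span is the rank of $\chi$. ∎

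**Lemma 6.** If $m>0$, a general $R\in\mathcal B_f$ has nonzero coefficient of $wE^0$, is irreducible, and has geometric genus at least $m$.

*Proof.* For $\lambda=0$ the first assertion is automatic. For $\lambda\ne0$, choose $j\ge1$ with $\nu_j>\delta_j$. Adding a multiple of $w\Delta_j(w)(E-\lambda)^j$ preserves $\mathcal B_f$ and changes the coefficient of $wE^0$. Irreducibility follows from Eisenstein's criterion.

It suffices to bound the genus of the generic curve $\Gamma$ over $\mathbb F=\overline{\mathbb C(\mathcal B_f)}$. We use the familiar variation of the Seiberg–Witten differential. Put $y=E-\lambda$. Extend a derivation $\partial$ of $\mathbb F/\mathbb C$ to $\mathbb F(\Gamma)$, and set
$$\eta_\partial=\frac{\partial y}{y}\frac{dw}{w}-\frac{\partial w}{w}\frac{dy}{y}.$$
Two extensions differ by a rational vector field on $\Gamma$, so $\eta_\partial$ does not depend on the extension.

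At a point with uniformizer $t$, use the extension with $\partial t=0$. It acts coefficientwise on Laurent series. If $y=\alpha t^a+\cdots$ and $w=\beta t^b+\cdots$, then $\eta_\partial$ has at most a simple pole, with residue $\partial\log(\alpha^b/\beta^a)$. This residue vanishes in every case:

- If $b=0$ and $a\ne0$, then $a>0$ and $\beta$ is a root of the fixed polynomial $R_0$.
- If $b>0$ and $\lambda\ne0$, then $a=0$ and $\alpha=-\lambda$.
- If $b>0$ and $\lambda=0$, then $(a,b)=(1,n)$ and $\alpha^n/\beta=-R_0'(0)$ is fixed.
- If $b<0$, then (1) gives $na=Nb$ and $\alpha^n=\beta^N$. So $\alpha^b/\beta^a$ is a root of unity.

Thus $\eta_\partial$ is holomorphic.

Suppose $\eta_\partial=0$, and use the extension with $\partial w=0$. Then $\partial E=0$, so the polynomial $\partial R$ vanishes on $\Gamma$. Its degree in $E$ is less than $n$. Hence $\partial R=0$, and $\partial=0$. So $\partial\mapsto\eta_\partial$ embeds an $m$-dimensional $\mathbb F$-vector space into $H^0(\Gamma,\Omega^1)$. ∎

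**Proof of (c).** Let $R$ be general. For every $L\in\Sigma$ over $R$, Lemmas 5 and 6 give
$$m\le \operatorname{genus}(\Gamma)\le p_a(\Gamma_L)\le m .$$
So $\Gamma_L=\Gamma$ has genus $m$, and the fibre is smooth.

The rest is the eigenvector construction, as in [vMM]. The $\mathcal Z_+$-module $W_{\ge i}$ and the $\mathcal Z_-$-module $W_{\le j}$ are torsion-free of rank one, and both localize to $W$. They glue to a line bundle $\mathcal L_{ij}$ on $\Gamma$. We have $H^0(\mathcal L_{ii})=\mathbb C\varepsilon_i$ and $H^1(\mathcal L_{ii})=0$. Moreover
$$\mathcal L_{i+1,j}=\mathcal L_{ij}(-p_i),\qquad \mathcal L_{i,j-1}=\mathcal L_{ij}(-q_j),$$
where $p_i$ is a zero of $w$ and $q_j$ is a pole.

A fixed element of $\mathcal O(\Gamma\setminus\{w=0,\infty\})$ acts on $W$ as a polynomial in $L,w^{\pm1}$ divided by a fixed polynomial in $w$. So its action depends regularly on $L$ in the fibre. Hence, on a connected component $Z$ of the fibre, the points $p_i,q_j$ are constant and $L\mapsto\mathcal L_{00}$ is a morphism $Z\to\operatorname{Pic}^m\Gamma$.

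This morphism is injective. Given the $p_i$ and $q_j$, the bundle $\mathcal L_{00}$ determines $W$, the actions of $w$ and $E$, and the lines $\mathbb C\varepsilon_i$. So it determines $L$ up to conjugation by an $n$-periodic sequence. That sequence is $d$-periodic, because the operators are monic. An injective morphism between smooth complex varieties of equal dimension is an open immersion.

Finally, deform $L$ to first order in $\epsilon$ along $[u_{\ge0},L]$. The operators $1+\epsilon u_{\ge0}$ and $1-\epsilon u_{<0}$ identify the original modules $W_{\ge0}$ and $W_{\le0}$ with the deformed ones. The gluing changes by the factor $1+\epsilon u$. So, up to sign, the velocity is the constant class $[u]\in H^1(\Gamma,\mathcal O)$. ∎

## 6. The coprime case

Let $d=1$. By (1), every $R\in\mathcal B$ is irreducible and has a single place $q$ over $w=\infty$. There is a local parameter $z$ at $q$ with $w=z^{-n}$ and $E=z^{-N}(1+O(z))$.

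### Proof of (d)

**Surjectivity.** By Lemma 3, $\mathcal B_f$ is nonempty. Let $R\in\mathcal B_f$. On $M_0=\mathbb C[w]^n$, with basis $b_0,\dots,b_{n-1}$, define
$$P_0b_j=f_{n-1-j}\,b_{j+1}\quad(j<n-1),\qquad P_0b_{n-1}=-\sum_{j=0}^{n-1}\frac{R_j}{\Delta_j}f_{n-j}\,b_j .$$
Then $P_0^jb_0=f_{n-1}\cdots f_{n-j}\,b_j$ for $j<n$, and $\sum_{j=0}^nR_jP_0^jb_0=0$. So $\lambda+P_0$ has characteristic polynomial $R$.

Also, $P_0$ is $\operatorname{diag}(f_n,\dots,f_1)$ times a companion matrix. The determinant of the latter is $\pm R_0/\Delta_0$, a unit of $\mathbb C[w^{\pm1}]$. So $P_0$ has invariant factors $f$.

Let $E$ act by $\lambda+P_0$. Then $M_0$ is a torsion-free module of rank one on the affine curve $R=0$. Complete this curve by the smooth point $q$.

Since $E$ is nilpotent on $M_0/wM_0$, there is a chain of submodules $M_0\supset M_1\supset\dots\supset M_n=wM_0$ with one-dimensional quotients and $EM_i\subset M_{i+1}$. Extend it by $M_{i+n}=wM_i$. Embed the chain in the function field, and extend each $M_i$ to a sheaf $\overline M_i$ with stalk $\mathcal O_q$ at $q$. For a line bundle $\mathcal N$ put
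$$\mathcal L_{ij}=\overline M_i(jq)\otimes\mathcal N .$$
Multiplication by $w$ identifies $\mathcal L_{ij}$ with $\mathcal L_{i+n,j+n}$.

Choose $\deg\mathcal N$ so that all $\mathcal L_{i,i-1}$ have Euler characteristic zero. For general $\mathcal N$ they have no cohomology. Indeed, for one value of $i$, twist until $H^1$ vanishes and then subtract general smooth points until $H^0$ vanishes. The condition is open in the irreducible variety of line bundles of the given degree, and only $n$ values of $i$ matter.

Trivialize $\mathcal N$ near $q$. Then $H^0(\mathcal L_{ii})$ is spanned by a unique section $\varepsilon_i=z^{-i}(1+O(z))$, and $\varepsilon_i,\dots,\varepsilon_j$ form a basis of $H^0(\mathcal L_{ij})$. Hence
$$w\varepsilon_i=\varepsilon_{i+n},\qquad E\varepsilon_i\in\varepsilon_{i+N}+\operatorname{span}(\varepsilon_{i+1},\dots,\varepsilon_{i+k}).$$
So $E$ acts on $W=\bigoplus_i\mathbb C\varepsilon_i$ as an operator $L\in\mathcal M$. Since $R$ is irreducible and annihilates $L$, we have $\chi(L)=R$.

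The module $W$ consists of the sections of $M_0\otimes\mathcal N$ over $w\ne0,\infty$. Twisting by a line bundle does not change a module of finite length, so $W/PW\cong(M_0/P_0M_0)[w^{-1}]$. Therefore $L\in\mathcal P_f$.

**Connectedness.** By (b), every component of $\mathcal P_f$ dominates $\mathcal B_f$. So it suffices to show that a general fibre in $\mathcal P_f$ is connected.

Let $m>0$. By Lemma 6, $w$ has a single zero and a single pole on $\Gamma$. The points $p_i,q_j$ of §5 are then the same on the whole fibre. So the whole fibre injects into the irreducible variety $\operatorname{Pic}^m\Gamma$. Each component has open image, so there is only one.

Let $m=0$. Lemma 5 gives $\Gamma_L=\Gamma=\mathbb P^1$, and the same argument applies once we know that $\mathcal P_f\subset\mathcal P^\circ$. Suppose instead that $\lambda\ne0$ and $a_i^{(1)}=0$. Let $\iota$ be the indicator sequence of $i+n\mathbb Z$, and put $X=S^{-1}\iota$. Then $LX,XL\in\mathcal D_{>0}$. So $X$ is admissible and $\Pi_\lambda X=-\lambda[L,X]$. Its top term $-\lambda S^{-1}[S^N,\iota]$ is nonzero, which contradicts $m=0$. ∎

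### Proof of (e)

For $s\le k$, the operator $K^{s-N}$ has negative degree. By (5), $e_1,\dots,e_k$ are Casimirs of $\{\,,\}_\infty$. Also $ne_N=\operatorname{Tr}L=0$. If $de_s(v)=0$ for all $s\le k$, then (6) shows that $-Y_v$ is admissible and
$$v=\Pi_\infty(-Y_v).\tag{8}$$

For $s\le k$, the function $e_s$ is the mean of $a^{(N-s)}$ plus a polynomial in the $a^{(j)}$ with $j>N-s$. So the common level sets of $e_1,\dots,e_k$ are isomorphic to $\mathbb C^{2g}$. By (8) they are the leaves.

For each $s\le k$, exactly one monomial $w^iE^j$ with $i\ge1$ has weight $nN-s$. The identity $R(z^{-n},E(z))=0$ relates the coefficients of these monomials to $e_1,\dots,e_k$ by an invertible triangular substitution. So each leaf is the preimage of an affine subspace $\mathbb C^g\subset\mathcal B$. It maps onto this subspace, by (d) with $\lambda=1$ and $f=(1,\dots,1,-R(w,1))$.

Let $L$ be a smooth point of an irreducible component $Z$ of a fibre of $\chi$. For general $\lambda$, the polynomial $R(w,\lambda)$ has simple roots. The whole fibre then lies in one $\mathcal P_f$, with $m=g$. By (b), $\dim Z=g$ and $\Pi_\lambda$ maps the annihilator $Z^\perp$ of $T_LZ$ into $T_LZ$.

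By linearity in $\lambda$, the same holds for $\Pi_\infty$. Since $\dim Z^\perp=g+k$ and $\dim\ker\Pi_\infty=k$, we get $\Pi_\infty Z^\perp=T_LZ$. So $Z$ is Lagrangian for $\omega_\infty$. Flatness follows as before.

For (c), repeat §5 with $\eta_\partial=\partial E\,dw/w-(\partial w/w)\,dE$. This differential is regular at the zeros of $w$, because $E$ vanishes there. It is regular at $q$, because $\partial E(z)=O(z)$ when $e_1,\dots,e_N$ are fixed. The rest of the argument is unchanged. ∎

### The forms of Krichever and Ilyina

The forms of [KI, §3] are
$$\omega^{(i)}=-\frac1{2n}\sum\operatorname{res}\,E^{-i}\,\frac{\langle\psi^+\,\delta L\wedge\delta\psi\rangle}{\langle\psi^+\psi\rangle}\frac{dw}{w},\qquad i=0,1.$$
Here $\psi,\psi^+$ are the right and left Bloch eigenvectors, and variations are taken at fixed $w$. Residues are taken at the zero $p_+$ and the pole $p_-$ of $w$, and for $i=1$ also at the other zeros $p_\ell$ of $E$. The form $\omega^{(0)}$ is restricted to the level sets of $e_1,\dots,e_k$, and $\omega^{(1)}$ to those of $\det L$.

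**Proposition 7.** At a general point of $\mathcal M$, we have $n\omega^{(0)}=\omega_\infty$ and $n\omega^{(1)}=\omega_0$.

*Proof.* Let $v_1,v_2$ be tangent to the leaf. By [KI, Lemmas 2.1, 2.2], the variation of $\psi$ along $v_a$ near $p_\pm$ is $Y_a^\pm\psi$, where $Y_a^-=Y_{v_a}$ and $Y_a^+\in\mathcal D^+_{\ge0}$. Summing over the $n$ sheets shows that the residue at $p_\pm$ is
$$\pm\operatorname{Tr}L^{-i}(v_1Y_2^\pm-v_2Y_1^\pm).$$

For $i=0$, the residue at $p_+$ vanishes by degree. By (8), the residue at $p_-$ is $-2\omega_\infty(v_1,v_2)$.

For $i=1$, the residue at $p_-$ vanishes by degree. Write $v_a=\Pi_0X_a=A_aL-LB_a$ with $B_a=(X_aL)_{\ge0}$, and put
$$\phi=\operatorname{tr}L^{-1}(v_1B_2-v_2B_1).$$

At $p_+$ only the degree-zero part of $Y_a^+$ matters. Both this part and $(B_a)_0$ solve $h_j-h_{j-1}=d\log a_j^{(1)}(v_a)$, so they differ by a constant. Since $\operatorname{tr}L^{-1}v_1=\operatorname{tr}L^{-1}v_2=0$, the residue at $p_+$ is $\operatorname{res}_0\phi\,dw/w$.

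At $p_\ell$ the variation of $\psi$ is $B_a\psi$ modulo $\psi$, and $\langle\psi^+v_a\psi\rangle=0$. So the residue there is $\operatorname{res}_{w(p_\ell)}\phi\,dw/w$.

The total is therefore the constant term of $\phi$ at $w=\infty$. There $L^{-1}v_a$ has negative degree, so $B_a$ may be replaced by $X_aL$. The result is $\operatorname{Tr}(v_1X_2-v_2X_1)=-2\omega_0(v_1,v_2)$. ∎

## 7. The condition at $\lambda=0$ is necessary

Let $k=1$, let $n$ be odd, and write $L=S^2+aS$. For a function $H$ put $y_i=\partial H/\partial a_i$. Formula (4) with $\lambda=0$ gives
$$\dot a_i=a_iu_i,\qquad u_{i+1}+u_i=a_{i+1}y_{i+1}-a_iy_i .$$
Solving for $u$ gives $\{a_i,a_j\}_0=(-1)^{i-j}a_ia_j$ for $0<i-j<n$.

Take $n=7$, and consider the set
$$a_2=a_4=a_6=0,\qquad a_1a_3a_5a_7\ne0 .$$
It is a Poisson submanifold. In logarithmic coordinates its bracket has Pfaffian $1$, so it is a leaf of dimension four. On this leaf
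$$R=E^7-w^2-(a_1+a_3+a_5+a_7)\,wE^3 .$$
The spectral invariants give one integral where two are needed. So for $\lambda=0$ the Theorem does not extend from $\mathcal P^\circ$ to $\mathcal P$.
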